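\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Zb}{\overline{\ZZ}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\IDV}{I_{\mathrm{DV}}}

\title{\Large Large Deviations for the Empirical Measures of Random Walks\\ on Compactifications of $\ZZ$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
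\maketitle

\begin{abstract}
\noindent We consider a spatially inhomogeneous simple random walk on $\ZZ$ with arbitrary transition probabilities. For every compactification of $\ZZ$ that refines the two-point compactification $\Zb$, we give a necessary and sufficient condition for the empirical measures to satisfy a large deviation principle. On $\Zb$ the principle always holds, which removes all the hypotheses of a theorem of Fatras. It also holds on $\Zb$ for every irreducible walk with bounded steps. On shift-invariant compactifications to which the transition probabilities extend, the condition is explicit: at each end, either the walk has no outward drift in a regularised sense, or Ces\`aro limits exist. In particular, we characterise the simple walks for which every bounded observable satisfies a large deviation principle. The symmetric walk is one of them.
\end{abstract}

\tableofcontents

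\section{Introduction}

For the empirical measures of a random walk on $\ZZ$, the theory of Donsker and Varadhan \cite{DV76} gives a weak large deviation principle (LDP). The full LDP can fail because mass escapes to infinity \cite{BJV91}. A natural remedy is to compactify the state space \cite{Var18}, as Budhiraja and Dupuis did for reflected processes on a half-line \cite{BD03}. Fatras \cite[Theorem~1.1]{Fat26} recently obtained a full LDP on $\Zb=\ZZ\cup\{-\infty,+\infty\}$ for nearest-neighbour walks. His hypothesis is that the probabilities $p(k)$ of stepping to the right lie in $(0,1)$ and converge at $\pm\infty$ to limits in $(0,1)$. His article leaves three questions open: whether this uniform ellipticity is needed, whether the result extends to bounded steps, and whether the LDP can hold for all bounded observables, in particular for the symmetric walk.

We answer the three questions. More generally, we determine for every nearest-neighbour walk how far the topology of $\Zb$ can be refined before the LDP is lost.

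Throughout, $\NN=\{1,2,\dots\}$, $\NN_0=\NN\cup\{0\}$ and $0\times\infty=0$. The norm of a function is its supremum norm.

\subsection{Main results}

Let $(S_n)_{n\ge0}$ be a Markov chain on $\ZZ$ with transition matrix $P$, whose steps are bounded by some $B\in\NN$. We write $\PP_x$ for its law started from $x$, and $\PP=\PP_0$. Other starting points are covered by translation. The walk is \emph{simple} if
\[
P(k,k+1)=p(k),\qquad P(k,k-1)=q(k)=1-p(k),
\]
where $p:\ZZ\to[0,1]$ is arbitrary. Outside Appendix~\ref{app}, every walk is either simple or irreducible. A site is \emph{accessible} if the walk started from $0$ visits it with positive probability. The empirical measures are
\[
\ell_n=\frac1n\sum_{j=0}^{n-1}\delta_{S_j},\qquad n\in\NN .
\]

Let $X$ be a Hausdorff compactification of $\ZZ$. We identify $C(X)$ with a closed subalgebra of $\ell^\infty(\ZZ)$, and we always assume that $X$ \emph{refines} $\Zb$, that is, $C(\Zb)\subseteq C(X)$. Every closed algebra between $C(\Zb)$ and $\ell^\infty(\ZZ)$ arises in this way. The largest corresponds to the Stone--\v Cech compactification $\beta\ZZ$. The space $\cP(X)$ of Radon probability measures is compact in the weak topology. The sequence $(\ell_n)$ satisfies the \emph{LDP on $X$} with lower semicontinuous rate function $I$ if, for all open $U$ and closed $F$ in $\cP(X)$,
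\[
\liminf_{n\to\infty}\frac1n\log\PP(\ell_n\in U)\ge-\inf_UI,\qquad
\limsup_{n\to\infty}\frac1n\log\PP(\ell_n\in F)\le-\inf_FI .
\]

For $f\in\ell^\infty(\ZZ)$, put $P_f(x,y)=e^{f(x)}P(x,y)$. For each \emph{end} $\sigma\in\{-,+\}$, define
\begin{gather*}
Z_n^\sigma(f)=\EE\big[e^{n\ell_n(f)};\,\sigma S_n\ge0\big],\qquad
\Psi_\sigma(f)=\limsup_{n\to\infty}\frac1n\log Z_n^\sigma(f),\\
\Lambda_\sigma(f)=\sup\Big\{\frac1n\log P_f^n(k,k):\ n\in\NN,\ k\text{ accessible},\ \sigma k\ge0\Big\}.
\end{gather*}
Thus $\Lambda_\sigma$ counts only closed trajectories. For an irreducible walk it does not depend on $\sigma$, and we write it $\Lambda$. Our rate function is
\begin{equation}\label{rate}
I_X(\mu)=\min\{\Psi_-^*(\mu),\Psi_+^*(\mu)\},\qquad
\Psi_\sigma^*(\mu)=\sup_{f\in C(X)}\{\mu(f)-\Psi_\sigma(f)\}.
\end{equation}

For a simple walk, let $T_x$ be the hitting time of $x$, and set
\[
L_k^\sigma(f)=\log\EE\Big[\exp\Big(\sum_{j<T_{\sigma k}}f(S_j)\Big);\,T_{\sigma k}<\infty\Big],\qquad k\in\NN_0 .
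\]
These quantities can be computed site by site, see \eqref{product}.

\begin{definition}
A bounded function $f$ is \emph{subcritical} at $\sigma$ if $\Lambda_\sigma(f)<0$. The end $\sigma$ is \emph{regular for $X$} if no $f\in C(X)$ that is subcritical at $\sigma$ satisfies
\[
\liminf_{k\to\infty}\frac{L_k^\sigma(f)}k<0<\limsup_{k\to\infty}\frac{L_k^\sigma(f)}k .
\]
\end{definition}

\begin{theorem}[General criterion]\label{thm:main}
Consider a simple walk with any $p:\ZZ\to[0,1]$, and any compactification $X$ refining $\Zb$. The following are equivalent.
\begin{enumerate}
\item[(a)] The sequence $(\ell_n)$ satisfies an LDP on $X$.
\item[(b)] For every $f\in C(X)$, the sequence $(\ell_n(f))$ satisfies an LDP on $\RR$.
\item[(c)] For every $f\in C(X)$, the sequence $\frac1n\log\EE[e^{n\ell_n(f)}]$ converges.
\item[(d)] Both ends are regular for $X$.
\end{enumerate}
In that case the rate function is $I_X$.
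\end{theorem}

No differentiability is required in (c), and $I_X$ need not be convex. The implication from (c) to (a) is therefore not an instance of the G\"artner--Ellis theorem.

On $\Zb$ these conditions always hold, and we can allow longer steps. Call $\sigma$ \emph{transient} if $\PP(S_n\to\sigma\infty)>0$. Let $\tau_R$ be the hitting time of $[-R,R]$. For an irreducible walk, set
\[
\gamma_\sigma=\sup\big\{\lambda\ge0:\ \text{for some }R\ge B,\ \EE_x[e^{\lambda\tau_R};\tau_R<\infty]<\infty\text{ whenever }\sigma x>R\big\}\in[0,\infty].
\]
Let $\gamma'_\sigma=0$ if $\sigma$ is transient, and $\gamma_\sigma'=\gamma_\sigma$ otherwise. Write $\mu\in\cP(\Zb)$ as $\alpha_-\delta_{-\infty}+\alpha_0\mu_0+\alpha_+\delta_{+\infty}$ with $\mu_0\in\cP(\ZZ)$. The Donsker--Varadhan functional is $\IDV(\mu_0)=\sup_u\mu_0(\log(u/Pu))$, the supremum being over bounded $u\ge1$.

\begin{theorem}[Two-point compactification]\label{thm:two}
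Suppose that the walk is simple, with any $p:\ZZ\to[0,1]$, or irreducible with bounded steps. Then $(\ell_n)$ satisfies the LDP on $\Zb$ with rate function $I_{\Zb}$, and for $f\in C(\Zb)$,
\begin{equation}\label{psitwo}
\Psi_\sigma(f)=\begin{cases}\max\{\Lambda_\sigma(f),f(\sigma\infty)\}&\text{if $\sigma$ is transient,}\\ \Lambda_\sigma(f)&\text{otherwise.}\end{cases}
\end{equation}
If the walk is irreducible, then
\begin{equation}\label{explicit}
I_{\Zb}(\mu)=\alpha_0\IDV(\mu_0)+\min\{\alpha_-\gamma_-+\alpha_+\gamma_+',\ \alpha_+\gamma_++\alpha_-\gamma_-'\}.
\end{equation}
\end{theorem}

Appendix~\ref{app} shows that the LDP on $\Zb$ can fail for an irreducible chain with unbounded steps, and for a reducible chain with steps bounded by two.

\begin{corollary}\label{cor:limits}
Suppose that the walk is irreducible with bounded steps, and that the step laws $P(k,k+\cdot)$ converge to arbitrary laws $\xi_\pm$ as $k\to\pm\infty$. Let $I_\xi$ denote the Cram\'er rate function of $\xi$. Then \eqref{explicit} holds with
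\[
\gamma_\sigma=I_{\xi_\sigma}(0),\qquad \gamma'_\sigma=\inf_{\sigma x\ge0}I_{\xi_\sigma}(x).
\]
\end{corollary}

This contains \cite[Theorem~1.1]{Fat26} and extends it to limits equal to $0$ or $1$. It also proves the extension to bounded steps expected in \cite[Remark~1.3]{Fat26}, with the infima taken over half-lines, since speeds larger than one are possible.

We now make Theorem~\ref{thm:main} explicit for the compactifications on which the walk extends to a Feller chain in the natural way. Call $X$ \emph{shift-invariant} if $C(X)$ is invariant under all translations. Put $a_j=\sqrt{p(j)q(j+1)}$ and consider two conditions.
\begin{itemize}
\item[$(\mathrm S_+)$] For every $\eta>0$,
\[
\limsup_{k\to\infty}\frac1k\sum_{j=0}^{k-1}\log\frac{p(j)}{a_j+\eta}\le0 .
\]
\item[$(\mathrm C_+)$] The averages $\frac1k\sum_{j=0}^{k-1}g(j)$ converge in $[-\infty,\infty)$ for every $g\in C(X)$ and for $g=\log p$.
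\end{itemize}
Conditions $(\mathrm S_-)$ and $(\mathrm C_-)$ are obtained by the reflection $k\mapsto-k$, which replaces $p(k)$ by $q(-k)$. If $p$ is bounded away from $0$ and $1$, then $(\mathrm S_+)$ reduces to
\begin{equation}\label{elliptic}
\limsup_{k\to\infty}\frac1k\sum_{j=0}^{k-1}\log\frac{p(j)}{q(j)}\le0 .
\end{equation}

\begin{theorem}[Shift-invariant compactifications]\label{thm:shift}
Consider a simple walk with any $p:\ZZ\to[0,1]$. Let $X$ be a shift-invariant compactification refining $\Zb$ such that $p\in C(X)$. Then $(\ell_n)$ satisfies an LDP on $X$ if and only if, for each end $\sigma$, at least one of $(\mathrm S_\sigma)$ and $(\mathrm C_\sigma)$ holds. Moreover, $(\mathrm S_\sigma)$ implies $\Psi_\sigma=\Lambda_\sigma$ on $\ell^\infty(\ZZ)$.
\end{theorem}

\begin{corollary}\label{cor:beta}
Consider a simple walk.
\begin{enumerate}
\item The LDP holds on $\beta\ZZ$ if and only if it holds for every bounded real observable, if and only if $(\mathrm S_-)$ and $(\mathrm S_+)$ hold. If moreover $0<p<1$, the rate function is the convex function $\Lambda^*$.
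\item Suppose that $0<p<1$ and $p(k)\to p_\pm\in[0,1]$ as $k\to\pm\infty$. Say that the drift is outward at $+$ if $p_+>\frac12$, and at $-$ if $p_-<\frac12$. The LDP holds on a shift-invariant $X$ refining $\Zb$ if and only if every $g\in C(X)$ has a Ces\`aro limit at each end with outward drift. In particular, it holds on $\beta\ZZ$ if and only if $p_+\le\frac12\le p_-$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $X=\beta\ZZ$, condition $(\mathrm C_\sigma)$ fails, because some bounded sequences have no Ces\`aro limit. Item~1 then follows from Theorems~\ref{thm:main} and~\ref{thm:shift}. In Item~2, $(\mathrm S_+)$ says that $p_+\le\sqrt{p_+(1-p_+)}+\eta$ for all $\eta>0$, that is, $p_+\le\frac12$. If $p_+>\frac12$, then $\log p$ has a Ces\`aro limit at $+$. The other end is symmetric.
\end{proof}

\begin{remark}
Theorem~\ref{thm:two} is the only one of the three theorems that we prove for longer steps. We do not classify the compactifications of walks that are not simple.
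\end{remark}

\subsection{Representative examples}

\textit{1. The symmetric walk.} The LDP holds on $\beta\ZZ$. By contraction and Varadhan's lemma, every bounded $f:\ZZ\to\RR^d$ satisfies an LDP, with the convex rate function $x\mapsto\sup_\theta\{\theta\cdot x-\Lambda(\theta\cdot f)\}$. So the counterexample sought in \cite[Remark~1.8]{Fat26} does not exist. There is no conflict with \cite{BJV91}, since $\cP(\ZZ)$ is not closed in $\cP(\beta\ZZ)$. By \eqref{elliptic}, the LDP on $\beta\ZZ$ also holds for almost every uniformly elliptic i.i.d.\ environment with $\log(p/q)$ centred.

\textit{2. Constant drift.} Let $p\equiv\bar p\in(\frac12,1)$, and let $C(X)$ be generated by $C(\Zb)$ and the translates of a bounded function $f$. The LDP holds on $X$ exactly when every product $k\mapsto f(k+i_1)\cdots f(k+i_r)$ has a Ces\`aro limit at $+$. This covers periodic and almost periodic observables, and explains the counterexample of \cite[Proposition~1.6]{Fat26}.

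\textit{3. Sparse barriers.} Let $p(k)=\frac34$, except that $p(i!)=e^{-i!}$ for $i\in\NN$. Let $C(X)$ be generated by $C(\Zb)$ and the translates of $p$. The exceptional sites have density zero, so every $g\in C(X)$ has Ces\`aro limits. However, $(\mathrm S_+)$ fails along $k=i!$, and the averages of $\log p$ differ by $1+o(1)$ between $k=i!$ and $k=i!+1$. Thus the LDP fails on $X$, although it holds on $\Zb$. The requirement on $\log p$ in $(\mathrm C_+)$ cannot be omitted.

\subsection{Sketch of proof and related work}

As in \cite{Fat26}, we sort trajectories according to the side on which they end. Chebyshev's inequality then gives the upper bound with rate $I_X$, without any assumption. For the lower bound, we construct trajectories that first repeat loops and then travel outwards under a succession of tilted laws. Regularity forces the occupation measure of each travelling phase to converge, even when its speed does not. Convex duality shows that these trajectories account for all of $\Psi_\sigma^*$. Conversely, passage times concentrate under the tilted laws, so an oscillation of $L_k^\sigma(f)/k$ in space produces an oscillation of the logarithmic moment generating function in time.

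Several ingredients come from earlier work. Lower bounds in terms of $\Lambda$ hold for all irreducible chains, by de Acosta and Ney \cite{dAN98}; see \cite{LW09} for the link with $\IDV$, and \cite{Dau25} for weak LDPs for reducible chains. The symmetric case of Corollary~\ref{cor:beta} could also be derived from \cite{dAN98} and a spectral estimate, of the kind used to compare $L^p$ spectra under subexponential growth \cite{Stu93}. The constants $\gamma_\sigma$ are analogous to the pressure at infinity of countable Markov shifts, see \cite{IJV26}. Tilting the passages from $k$ to $k+1$ is the method of Comets, Gantert and Zeitouni \cite{CGZ00} for stationary ergodic environments. In that setting, Yilmaz \cite{Yil09} proved an almost sure LDP for the empirical measure of the environment seen from the walker. Here the environment is an arbitrary fixed sequence, and the conditions obtained are necessary as well as sufficient.

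\section{Notations and preliminary results}

\subsection{Paths and Green functions}

A \emph{path} is a sequence $w=(w_0,\dots,w_m)$ with $\fp(w)=\prod_{i<m}P(w_i,w_{i+1})>0$. Its length is $|w|=m$, and it is a \emph{loop} if $w_m=w_0$. We write $f[w]=\sum_{i<m}f(w_i)$ and call $\fp(w)e^{f[w]}$ the \emph{$f$-weight} of $w$. The total $f$-weight of the paths from $x$ to $y$ is $G_f(x,y)=\sum_{n\ge0}P_f^n(x,y)$.

The functionals $\Lambda_\sigma$ and $\Psi_\sigma$ are nondecreasing, and adding a constant to $f$ adds the same constant to them. Repeating loops shows that $\Lambda_\sigma\le\Psi_\sigma$. By definition,
\begin{equation}\label{loopbound}
P_f^n(k,k)\le e^{n\Lambda_\sigma(f)}\qquad\text{for accessible $k$ with $\sigma k\ge0$ and } n\in\NN.
\end{equation}
For an irreducible walk, any path from $x$ to $y$ extends to a loop at $0$ by two fixed paths. It follows that $\Lambda_\pm(f)=\sup_n\frac1n\log P_f^n(0,0)$, and that $G_f$ is finite everywhere when $f$ is subcritical.

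By reflection, it is enough to treat $\sigma=+$ in the arguments concerning a single end.

\subsection{The upper bound}

\begin{lemma}\label{lem:upper}
The large deviation upper bound holds on $X$ with rate function $I_X$.
\end{lemma}

\begin{proof}
The function $I_X$ is lower semicontinuous, and it is nonnegative because $\Psi_\sigma(0)\le0$. Let $F$ be closed, let $b<\inf_FI_X$, and fix $\sigma$. For $\mu\in F$, choose $f\in C(X)$ and $r\in\RR$ with $\mu(f)>r>\Psi_\sigma(f)+b$. For large $n$,
\[
\PP(\ell_n(f)>r,\ \sigma S_n\ge0)\le e^{-nr}Z_n^\sigma(f)\le e^{-nb}.
\]
Finitely many of the open sets $\{\nu:\nu(f)>r\}$ cover the compact set $F$. Sum over these sets and over $\sigma$.
\end{proof}

\subsection{Reduction of the lower bound}

Call a pair $(\mu,c)\in\cP(X)\times\RR$ \emph{attainable} if $\liminf_n\frac1n\log\PP(\ell_n\in U)\ge-c$ for every open $U\ni\mu$. The attainable pairs form a closed set, which is stable under increasing $c$. They all have $c\ge0$.

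\begin{lemma}[Duality]\label{lem:dual}
Let $\mathcal S$ be a set of pairs whose finite convex combinations are all attainable, and put $\Phi(f)=\sup_{(\nu,c)\in\mathcal S}\{\nu(f)-c\}$. Suppose that $\Psi_+(f)\le0$ for every $f\in C(X)$ with $\Phi(f)<0$. Then $(\mu,\Psi_+^*(\mu))$ is attainable whenever $\Psi_+^*(\mu)<\infty$.
\end{lemma}

\begin{proof}
Adding constants to $f$ gives $\Psi_+\le\Phi$ on $C(X)$, hence $\Phi^*\le\Psi_+^*$. If $\mathcal S$ is empty, then $\Psi_+^*\equiv\infty$. Otherwise, $\Phi$ is the conjugate of the function $\nu\mapsto\inf\{c:(\nu,c)\in\mathcal S\}$, which is nonnegative and not identically infinite. By the Fenchel--Moreau theorem, the epigraph of $\Phi^*$ is the closed convex hull of the epigraph of this function. It therefore consists of attainable pairs.
\end{proof}

\begin{lemma}[Change of measure]\label{lem:change}
Let $Q_n$ be probability measures on paths starting from $0$. Suppose that $g[w]/n\to\mu(g)$ in $Q_n$-probability for every $g\in C(X)$, and that
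\[
Q_n\big\{w:\ Q_n(w)>e^{n(c+\varepsilon)}\fp(w)\big\}\longrightarrow0\qquad\text{for every }\varepsilon>0 .
\]
Then $(\mu,c)$ is attainable.
\end{lemma}

\begin{proof}
Fix $\varepsilon\in(0,1)$ and $g_1,\dots,g_r\in C(X)$ of norm at most one. Taking $g=1$ shows that $|w|/n\to1$. So for large $n$, with $Q_n$-probability at least $\frac12$,
\[
\big||w|-n\big|\le\varepsilon n,\qquad \max_i|g_i[w]/n-\mu(g_i)|\le\varepsilon,\qquad \fp(w)\ge e^{-n(c+\varepsilon)}Q_n(w).
\]
Among these paths, those of some common length have $Q_n$-mass at least $1/(4n)$. The events that the walk begins with one of them are disjoint, and on each we have $\max_i|\ell_n(g_i)-\mu(g_i)|\le2\varepsilon$. This inequality thus has probability at least $e^{-n(c+\varepsilon)}/(4n)$. Since $\varepsilon$ and the $g_i$ are arbitrary, the lemma follows.
\end{proof}

\section{First-passage estimates}\label{sec:passage}

In this section the walk is simple and $f$ is subcritical at $+$. Fix $s_0>0$ with $\Lambda_+(f)\le-2s_0$. We write $L_k=L_k^+$, and we denote by $\underline L(f)$ and $\overline L(f)$ the lower and upper limits of $L_k(f)/k$.

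A \emph{block at $j$} is a path from $j$ to $j+1$ that reaches $j+1$ only at its last step. It consists of a loop at $j$ contained in $(-\infty,j]$, followed by one step. Let $H_j(f)$ be the total $f$-weight of these loops, including the loop of length zero. Cutting at the hitting times of $1,\dots,k$ gives, for accessible $k\ge0$,
\begin{equation}\label{product}
e^{L_k(f)}=\prod_{j=0}^{k-1}p(j)e^{f(j)}H_j(f),\qquad G_f(0,k)=e^{L_k(f)}G_f(k,k).
\end{equation}
By \eqref{loopbound}, $1\le H_k(f)\le G_f(k,k)\le(1-e^{-2s_0})^{-1}$. Consequently
\begin{equation}\label{sum}
\sum_{k\ge0}e^{L_k(f)}\le\sum_{k\ge0}G_f(0,k)=\sum_{n\ge0}Z_n^+(f)\le(1-e^{-2s_0})^{-1}\sum_{k\ge0}e^{L_k(f)} .
\end{equation}
Also, $G_f(x,y)<\infty$ for accessible $x$ and $y\ge0$, because $P_f^m(0,x)G_f(x,y)\le G_f(0,y)$ for all $m$.

If $p$ vanishes somewhere on $\NN_0$, then $L_k(f)=-\infty$ for large $k$, and $+$ is regular for every $X$. Suppose now that $p>0$ on $\NN_0$. Let $Q_j^f$ be the law on blocks at $j$ that is proportional to the $f$-weight, and let $E_j^f$ be its expectation. Then
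\begin{equation}\label{tilt}
\log\frac{Q_j^f(w)}{\fp(w)}=f[w]-\big(L_{j+1}(f)-L_j(f)\big),\qquad
Q_j^f(|w|=m+1)\le e^{m\Lambda_+(f)}\quad(m\in\NN).
\end{equation}
The second bound follows from \eqref{loopbound} and $H_j(f)\ge1$. It is uniform in $j$, and it takes the place of ellipticity. Put
\[
m_k^f(g)=\sum_{j<k}E_j^f\big[g[w]\big],\qquad t_k^f=m_k^f(1).
\]
Define $\widetilde H_j(f)$ and $\widetilde L_k(f)$ like $H_j(f)$ and $L_k(f)$, but using only paths contained in $\NN_0$. They depend only on the restriction of $f$ to $\NN_0$, and they satisfy the first identity in \eqref{product}.

\begin{lemma}\label{lem:est}
Suppose that $p>0$ on $\NN_0$. There is $C\ge1$, depending on $f$, such that for all $k,n\in\NN_0$:
\begin{enumerate}
\item $1\le t_{k+1}^f-t_k^f\le C$ and $L_{k+1}(f)-L_k(f)\le C$;
\item $0\le L_k(f+g)-L_k(f)-m_k^f(g)\le C\|g\|^2k$ whenever $\|g\|\le s_0$;
\item $P_f^n(0,k)\le C\exp\big(L_k(f)+s(t_k^f-n)+Cs^2k\big)$ whenever $|s|\le s_0$;
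\item $(s-s')k\le L_k(f-s')-L_k(f-s)\le C(s-s')k$ whenever $-s_0\le s'\le s$;
\item $0\le L_k(f)-\widetilde L_k(f)\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item~1 follows from \eqref{product} and \eqref{tilt}. For Item~2, we have
\[
L_k(f+g)-L_k(f)=\sum_{j<k}\log E_j^f\big[e^{g[w]}\big].
\]
The lower bound is Jensen's inequality. For the upper bound, use $\log E[e^Y]\le E[Y]+E[Y^2e^{|Y|}]$, the bound $|g[w]|\le\|g\|\,|w|$, and \eqref{tilt}.

For Item~3, note that $e^{sn}P_f^n(0,k)\le G_{f+s}(0,k)\le(1-e^{-s_0})^{-1}e^{L_k(f+s)}$, and apply Item~2 with $g=s$.

For Item~4, write $L_k(f-s)-L_k(f-s')=\sum_{j<k}\log E_j^{f-s'}[e^{-(s-s')|w|}]$. Since $|w|\ge1$, each term is at most $-(s-s')$. By Jensen's inequality, it is at least $-(s-s')E_j^{f-s'}[|w|]$. This mean length is bounded uniformly in $j$ and $s'$, by \eqref{tilt} and $\Lambda_+(f-s')\le-s_0$.

Finally, a loop at $j$ that leaves $\NN_0$ has length greater than $2j$. Hence $0\le H_j-\widetilde H_j\le\sum_{m>2j}e^{-2s_0m}$, which is summable in $j$. Since $\widetilde H_j\ge1$, Item~5 follows.
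\end{proof}

\begin{lemma}\label{lem:sign}
If $\overline L(f)<0$, then $\Psi_+(f)\le0$. If $\overline L(f)\ge0$, then $\Psi_+(f)\ge0$, and $\overline L(f-s)=0$ for some $s\ge0$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{sum}. Suppose that $\overline L(f)\ge0$, so that $p>0$ on $\NN_0$. For $0<s\le s_0$, Item~4 of Lemma~\ref{lem:est} gives $\overline L(f+s)>0$. The series \eqref{sum} for $f+s$ then diverges, so $\Psi_+(f)\ge-s$. Let $s\to0$. By Items~1 and~4, $s\mapsto\overline L(f-s)$ is finite and continuous on $[0,\infty)$ and tends to $-\infty$. It therefore has a zero.
\end{proof}

\section{The lower bound}

\subsection{Three families of pairs}

\emph{Loop pairs.} Let $k\ge0$ be accessible, and let $m\in\NN$ and $f\in C(X)$ satisfy $P_f^m(k,k)>0$. Let $Q$ be the law on loops of length $m$ at $k$ that is proportional to the $f$-weight. The associated loop pair $(\nu,c)$ is defined by
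\[
\nu(g)=\frac1mE_Q\big[g[w]\big],\qquad c=\frac1mE_Q\Big[\log\frac{Q(w)}{\fp(w)}\Big]=\nu(f)-\frac1m\log P_f^m(k,k).
\]
In particular,
\begin{equation}\label{loops}
\sup\{\nu(f)-c:\ (\nu,c)\text{ is a loop pair}\}\ge\Lambda_+(f),\qquad f\in C(X).
\end{equation}

\emph{The escape pair.} When $X=\Zb$ and $+$ is transient, the escape pair is $(\delta_{+\infty},0)$.

\emph{Ballistic pairs.} These are the pairs $(\nu_f,\nu_f(f))$ provided by the next lemma.

\begin{lemma}\label{lem:ballistic}
Suppose that the walk is simple and that $+$ is regular for $X$. Let $f\in C(X)$ be subcritical at $+$, with $\overline L(f)=0$. Then $L_k(f)/k\to0$, and there is $\nu_f\in\cP(X)$ such that
\[
m_k^f(g)/t_k^f\longrightarrow\nu_f(g)\qquad\text{for every }g\in C(X).
\]
\end{lemma}

\begin{proof}
If $\underline L(f)<0$, Item~4 of Lemma~\ref{lem:est} gives $\underline L(f+s)<0<\overline L(f+s)$ for small $s>0$. This contradicts regularity, so $L_k(f)/k\to0$.

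Suppose that the bounded sequence $m_k^f(g)/t_k^f$ does not converge. After subtracting a constant from $g$, its lower limit is negative and its upper limit is positive. As $k\le t_k^f\le Ck$, the same is true of $m_k^f(g)/k$. For small $s>0$, the function $f+sg\in C(X)$ is subcritical, and Item~2 gives
\[
\Big|\frac{L_k(f+sg)}k-s\,\frac{m_k^f(g)}k\Big|\le\frac{|L_k(f)|}k+Cs^2\|g\|^2 .
\]
Hence $\underline L(f+sg)<0<\overline L(f+sg)$ for small $s>0$, which again contradicts regularity. The limit is a positive linear functional on $C(X)$ with value one at the constant $1$, so it is given by a probability measure.
\end{proof}

\subsection{Concatenation}

\begin{lemma}\label{lem:concat}
Every finite convex combination of loop pairs and ballistic pairs is attainable. So is every finite convex combination of loop pairs and the escape pair.
\end{lemma}

\begin{proof}
We construct a random path from independent pieces and apply Lemma~\ref{lem:change}.

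Start from $0$ and visit the base points of the loop pairs in increasing order, using fixed connecting paths. Such paths exist both for simple and for irreducible walks. For a loop pair $(\nu,c)$ with weight $\theta$ and length $m$, insert $\lfloor\theta n/m\rfloor$ independent loops of law $Q$. By the law of large numbers, they contribute $\theta n\nu(g)+o(n)$ to $g[w]$, and $\theta nc+o(n)$ to the logarithm of the likelihood ratio, in probability. The connecting paths contribute $O(1)$. This phase has deterministic length and ends at a fixed site $k_0\ge0$.

Next, suppose that the remaining pairs are ballistic, associated with $f_1,\dots,f_r$ and with weights $\theta_1,\dots,\theta_r$. Let $k_i$ be the least integer such that
\[
t^{f_i}_{k_i}-t^{f_i}_{k_{i-1}}\ge\theta_in .
\]
The left side equals $\theta_in+O(1)$, and $k_r=O(n)$. For $i=1,\dots,r$ and $k_{i-1}\le j<k_i$, append a block of law $Q_j^{f_i}$. By Lemma~\ref{lem:ballistic}, the contribution of the $i$-th group to $g[w]$ has mean
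\[
m_{k_i}^{f_i}(g)-m_{k_{i-1}}^{f_i}(g)=\theta_in\,\nu_{f_i}(g)+o(n).
\]
Its variance is $O(n)$ by \eqref{tilt}. Since $L_{k_i}(f_i)-L_{k_{i-1}}(f_i)=o(n)$, equation \eqref{tilt} also shows that this group contributes $\theta_in\,\nu_{f_i}(f_i)+o(n)$ to the logarithm of the likelihood ratio, in probability.

Suppose instead that the remaining pair is the escape pair, with weight $\theta$. We have $\PP_{k_0}(S_j\to+\infty)>0$, either by irreducibility or because a simple walk from $0$ to $+\infty$ passes through $k_0$. Append the first $\lfloor\theta n\rfloor$ steps of the walk from $k_0$ conditioned on this event. They contribute $\theta n\,g(+\infty)+o(n)$ to $g[w]$ in probability, and their likelihood ratio is at most $1/\PP_{k_0}(S_j\to+\infty)$.

In both cases the whole path determines its pieces, because the loops have prescribed lengths and a block at $j$ ends on reaching $j+1$. So $Q_n(w)/\fp(w)$ is the product of the likelihood ratios of the pieces, and Lemma~\ref{lem:change} applies.
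\end{proof}

\subsection{Proof of the lower bound}

\begin{proposition}\label{prop:lower}
Suppose that the walk is simple and that $+$ is regular for $X$. Then $(\mu,\Psi_+^*(\mu))$ is attainable whenever $\Psi_+^*(\mu)<\infty$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:dual} to the set of all loop pairs and ballistic pairs, using Lemma~\ref{lem:concat}. Let $f\in C(X)$ satisfy $\Phi(f)<0$. By \eqref{loops}, $f$ is subcritical. If $\overline L(f)\ge0$, Lemma~\ref{lem:sign} provides $s\ge0$ with $\overline L(f-s)=0$. The ballistic pair of $f-s$ then gives
\[
\Phi(f)\ge\nu_{f-s}(f)-\nu_{f-s}(f-s)=s\ge0,
\]
a contradiction. Hence $\overline L(f)<0$, and $\Psi_+(f)\le0$ by Lemma~\ref{lem:sign}.
\end{proof}

\section{Necessity of regularity}

\begin{proposition}\label{prop:nec}
If the walk is simple and $+$ is not regular for $X$, then $\frac1n\log\EE[e^{n\ell_n(f)}]$ fails to converge for some $f\in C(X)$.
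\end{proposition}

\begin{proof}
Take a subcritical $f\in C(X)$ with $\underline L(f)<0<\overline L(f)$. Replace its values on the negative integers by $-\|f\|-1$. The new function is still subcritical, and it belongs to $C(X)$ because $\one_{\NN_0}\in C(X)$. By Item~5 of Lemma~\ref{lem:est}, $\underline L$ and $\overline L$ are unchanged. Then subtract the constant given by Lemma~\ref{lem:sign}. We obtain a subcritical $f\in C(X)$ such that
\[
\underline L(f)<0=\overline L(f),\qquad f\le-1\text{ on the negative integers}.
\]
Lemma~\ref{lem:sign} gives $\Psi_+(f)\ge0$. Decomposing at the last visit to $0$, we get
\[
Z_n^-(f)\le e^{\|f\|+1}\sum_{m=0}^nP_f^m(0,0)\,e^{-(n-m)},
\]
which decays exponentially by \eqref{loopbound}. It therefore suffices to show that $Z_n^+(f)$ decays exponentially along some subsequence.

Write $L_k=L_k(f)$ and $t_k=t_k^f$, and let $C$ be as in Lemma~\ref{lem:est}. There are $\delta\in(0,1)$ and infinitely many $r\in\NN$ with $L_r\le-2\delta r$. For such $r$, put
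\[
b=\lfloor\delta r/(2C)\rfloor,\qquad n=\lfloor t_{r+b}\rfloor,\qquad\text{so that } r\le n\le2Cr .
\]
We bound each term of $Z_n^+(f)=\sum_{k=0}^nP_f^n(0,k)$.

If $r\le k\le r+2b$, Item~1 gives $L_k\le-\delta r$. Item~3 with $s=0$ then gives $P_f^n(0,k)\le Ce^{-\delta r}$.

For every other $k\le n$, Item~1 gives $|t_k-n|\ge b$. Moreover, $\max_{k\le n}L_k=o(r)$ because $\overline L(f)=0$. Apply Item~3 with $s$ of sign opposite to that of $t_k-n$. This yields
\[
P_f^n(0,k)\le C\exp\big(o(r)-|s|b+2C^2s^2r\big),
\]
uniformly in these $k$. For a small fixed $|s|>0$, the right side decays exponentially in $r$, hence in $n$. Summing the $n+1$ terms completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The contraction principle \cite[Theorem~4.2.1]{DZ10} shows that (a) implies (b). As $\ell_n(f)$ is bounded, Varadhan's lemma \cite[Theorem~4.3.1]{DZ10} shows that (b) implies (c). Proposition~\ref{prop:nec} and its reflection show that (c) implies (d). Under (d), Proposition~\ref{prop:lower} and its reflection give the lower bound with rate $I_X$, and Lemma~\ref{lem:upper} gives the upper bound.
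\end{proof}

\section{The two-point compactification}

In this section $X=\Zb$, and the walk is either simple or irreducible.

\subsection{Existence of the LDP}

\begin{lemma}\label{lem:return}
If $+$ is not transient, then for all large $R$ we have $\PP_x(\tau_R<\infty)=1$ for every accessible $x>R$.
\end{lemma}

\begin{proof}
Let $R\ge B$. On $\{\tau_R=\infty\}$ the walk stays in $(R,\infty)$. Almost surely it does not tend to $+\infty$, so it visits some site infinitely often. Almost surely, the communicating class of that site is closed and all of its sites are visited. This class is therefore contained in $(R,\infty)$, which is impossible for an irreducible walk. A simple walk cannot pass through a closed class, so at most one accessible closed class lies in $(0,\infty)$. It suffices to take $R$ larger than its least element.
\end{proof}

\begin{lemma}\label{lem:lastexit}
Let $f\in C(\Zb)$ be subcritical at $+$. If $+$ is transient, assume also that $f(+\infty)<0$. Then $\Psi_+(f)\le0$.
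\end{lemma}

\begin{proof}
Let $R\ge B$. A path from $0$ that ends in $(R,\infty)$ stays there after its last visit to $[0,R]$. Hence
\begin{equation}\label{lastexit}
Z_n^+(f)\le\big(1+e^{\|f\|}D\big)\sum_{y=0}^RG_f(0,y),\qquad
D=\sup_{x,m}\EE_x\big[e^{\sum_{j<m}f(S_j)};\,\tau_R>m\big].
\end{equation}
Here $m$ ranges over $\NN_0$ and $x$ over the accessible sites of $(R,R+B]$, with $D=0$ if there are none. The Green functions in \eqref{lastexit} are finite by Sections~2.1 and~\ref{sec:passage}.

Suppose that $f(+\infty)\le0$, and let $\varepsilon>0$. Apply \eqref{lastexit} to $f-\varepsilon$, with $R$ so large that $f-\varepsilon\le0$ on $(R,\infty)$. Then $D\le1$, so $\Psi_+(f)\le\varepsilon$.

Suppose that $f(+\infty)>0$, so that $+$ is not transient. Choose $R$ as in Lemma~\ref{lem:return} and such that $f\ge0$ on $(R,\infty)$. Each expectation in the definition of $D$ is then at most
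\[
\EE_x\big[e^{\sum_{j<\tau_R}f(S_j)};\,\tau_R<\infty\big]\le\sum_{y=0}^RG_f(x,y)<\infty .
\]
So $D<\infty$, and $Z_n^+(f)$ is bounded.
\end{proof}

\begin{proof}[Proof of the LDP and of \eqref{psitwo} in Theorem~\ref{thm:two}]
Let $\mathcal S$ consist of the loop pairs, together with the escape pair if $+$ is transient. By \eqref{loops} and Lemmas~\ref{lem:concat} and~\ref{lem:lastexit}, Lemma~\ref{lem:dual} applies. With its reflection and Lemma~\ref{lem:upper}, this gives the LDP.

Adding constants to $f$ in Lemma~\ref{lem:lastexit} gives the inequality $\le$ in \eqref{psitwo}. Conversely, $\Psi_+\ge\Lambda_+$. If $+$ is transient, then also $\Psi_+(f)\ge f(+\infty)$, since $\ell_n(f)\to f(+\infty)$ on the event $\{S_n\to+\infty\}$.
\end{proof}

\subsection{Identification of the rate function}

\begin{proof}[Proof of \eqref{explicit}]
The walk is now irreducible. By reflection, it suffices to prove that
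\begin{equation}\label{oneside}
\Psi_+^*(\mu)=\alpha_0\IDV(\mu_0)+\alpha_-\gamma_-+\alpha_+\gamma_+' .
\end{equation}
Since $\Psi_+$ is finite and commutes with the addition of constants, $\Psi_+^*(\mu)$ is the supremum of $\mu(f)$ over the $f\in C(\Zb)$ with $\Psi_+(f)<0$.

Take such an $f$. It is subcritical, so $G_f$ is finite. If $0<\lambda<f(\sigma\infty)$, then for large $R$ and $\sigma x>R$,
\[
\EE_x[e^{\lambda\tau_R};\tau_R<\infty]\le\sum_{|y|\le R}G_f(x,y)<\infty .
\]
Thus $f(\sigma\infty)\le\gamma_\sigma$. Together with \eqref{psitwo}, this gives $f(+\infty)\le\gamma_+'$. Next, $h=G_f(\cdot,0)$ is positive and satisfies $P_fh\le h$. The functions $u_N=\min\{h,N\}+1/N$ satisfy $Pu_N\le e^{\|f\|}u_N$, and $\log(u_N/Pu_N)\to\log(h/Ph)\ge f$ pointwise. A multiple of $u_N$ is admissible in $\IDV$, so Fatou's lemma gives $\mu_0(f)\le\IDV(\mu_0)$. This proves the inequality $\le$ in \eqref{oneside}.

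For the converse, let $u\ge1$ be equal to $1$ outside a finite set, and put $f_0=\log(u/Pu)$. By dominated convergence, such functions $u$ suffice to compute $\IDV$. Choose $\lambda_-\in[0,\gamma_-)\cup\{0\}$, $\lambda_+\in[0,\gamma_+')\cup\{0\}$ and $\varepsilon>0$. The finiteness required in the definition of $\gamma_\sigma$ persists when $R$ increases, because each site of the larger interval leads to the smaller one with positive probability. We can therefore fix a large $R\ge B$ such that $u=1$ and $f_0=0$ on $\{|x|>R-B\}$, and
\[
\EE_x[e^{\lambda_\sigma\tau_R};\tau_R<\infty]<\infty\qquad\text{for }\sigma x>R,\ \sigma\in\{-,+\}.
\]
For $R'>R$, define
\[
f=f_0-\varepsilon\one_{[-R,R]}+\lambda_-\one_{(-\infty,-R')}+\lambda_+\one_{(R',\infty)}\in C(\Zb).
\]
Let $h=u$ on $[-R,R]$. For $\sigma x>R$, let $h(x)=1$ if $\lambda_\sigma=0$, and otherwise let
\[
h(x)=\EE_x\big[e^{\sum_{j<\tau_R}f(S_j)};\,\tau_R<\infty\big].
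\]
The walk enters $[-R,R]$ at a site where $u=1$, so $P_fh=h$ outside $[-R,R]$. By dominated convergence, we can take $R'$ so large that $h\le e^\varepsilon u$ on $[-R-B,R+B]$. Then $P_fh\le e^{f_0}Pu=h$ on $[-R,R]$.

Moreover, $h\ge1$ on $\NN_0$. Indeed, if $\lambda_+>0$, then $+$ is not transient and Lemma~\ref{lem:return} applies. Hence $Z_n^+(f)\le P_f^nh(0)\le h(0)$, so that $\Psi_+(f)\le0$ and
\[
\Psi_+^*(\mu)\ge\mu(f)\ge\alpha_0\mu_0(f_0)-\varepsilon+\alpha_-\lambda_-+\alpha_+\lambda_+ .
\]
Optimising over $u$, $\lambda_\pm$ and $\varepsilon$ proves \eqref{oneside}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limits}]
Write $\xi=\xi_+$ and $\phi(\theta)=\sum_z\xi(z)e^{\theta z}$, so that $I_\xi(0)=-\log\inf\phi$. Let $\lambda\ge0$ and $\theta$ satisfy $e^\lambda\phi(\theta)<1$. For large $R$ and $x>R$, the process $e^{\lambda n+\theta S_n}$ stopped at $\tau_R$ is a supermartingale under $\PP_x$. Therefore
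\begin{equation}\label{superm}
\EE_x\big[e^{\lambda\tau_R+\theta S_{\tau_R}};\,\tau_R<\infty\big]\le e^{\theta x}.
\end{equation}
It follows that $\gamma_+\ge I_\xi(0)$.

Conversely, suppose that $\EE_x[e^{\lambda\tau_R};\tau_R<\infty]$ is finite for all $x>R$. Put $r_n(x)=\PP_x(S_n=x,\tau_R>n)$. This expectation is at least $(e^{\lambda n}r_n(x))^i\,\PP_x(\tau_R<\infty)$ for every $i$, so $e^{\lambda n}r_n(x)\le1$. Letting $x\to\infty$ gives $e^{\lambda n}\xi^{*n}(0)\le1$. Now $\sup_n\xi^{*n}(0)^{1/n}=\inf\phi$. Indeed, if $\xi$ charges both positive and negative integers, tilting at the minimiser of $\phi$ gives a centred, hence recurrent, walk. Otherwise both sides equal $\xi(0)$. Thus $\gamma_+\le I_\xi(0)$.

If $\xi$ has positive mean, \eqref{superm} with $\lambda=0$ and a small $\theta<0$ gives $\PP_x(\tau_R<\infty)<1$. So $+$ is transient by Lemma~\ref{lem:return}, and $\gamma_+'=0$. If the mean is negative, then for large $R$ and $x>R$, $S_{n\wedge\tau_R}$ is a nonnegative supermartingale under $\PP_x$. So $+$ is not transient, and $\gamma_+'=I_\xi(0)$. If the mean is zero, then $\gamma_+'=\gamma_+=0$. In each case $\gamma'_+=\inf_{x\ge0}I_\xi(x)$.
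\end{proof}

\section{Shift-invariant compactifications}

In this section the walk is simple.

\subsection{The largest growth of the passage weights}

\begin{lemma}\label{lem:growth}
Suppose that $p>0$ on $\NN_0$, and put $V_k(\eta)=\sum_{j<k}\log\frac{p(j)}{a_j+\eta}$.
\begin{enumerate}
\item If $f$ is subcritical at $+$, there is $\eta>0$ such that $L_k(f)\le V_k(\eta)+O(1)$.
\item If $\eta>0$ and $0<\delta<\eta^2/(1+\eta)$, then $f(k)=-\log(\delta+a_{k-1}+a_k)$ is subcritical at $+$ and satisfies $L_k(f)\ge V_k(\eta)-O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $J_\eta$ be the symmetric matrix on $\ell^2(\NN_0)$ whose only nonzero entries are
\[
J_\eta(j,j+1)=J_\eta(j+1,j)=e^{(f(j)+f(j+1))/2}(a_j+\eta).
\]
A loop crosses each edge equally often in both directions. Hence $J_0^n(j,j)\le P_f^n(j,j)\le e^{n\Lambda_+(f)}$ for all $j\ge0$. By the spectral theorem, the operator norm of $J_0$ is at most $e^{\Lambda_+(f)}<1$. So $\|J_\eta\|<1$ for some $\eta>0$.

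Let $w$ be a path from $0$ to $k$ in $\NN_0$. If $j<k$, it crosses the edge $\{j,j+1\}$ once more upwards than downwards. It crosses every other edge equally often in both directions. As $p(j)q(j+1)\le(a_j+\eta)^2$, we obtain
\[
\fp(w)e^{f[w]}\le e^{\|f\|}\,e^{V_k(\eta)}\prod_{i<|w|}J_\eta(w_i,w_{i+1}).
\]
Summing over $w$ gives $e^{\widetilde L_k(f)}\le e^{\|f\|}(1-\|J_\eta\|)^{-1}e^{V_k(\eta)}$. Item~5 of Lemma~\ref{lem:est} concludes.

2. The $f$-weight of a loop is unchanged if $P(j,j+1)$ and $P(j+1,j)$ are both replaced by $a_j$. After this replacement, the row sums of $P_f$ are $(a_{k-1}+a_k)/(\delta+a_{k-1}+a_k)\le2/(2+\delta)$. Thus $f$ is subcritical.

Put $y_j=e^{f(j)}\widetilde H_j(f)$ and $z_j=1/y_j-a_j$. We have $\widetilde H_0=1$, and decomposing a loop at its first return gives $\widetilde H_{j+1}=1+e^{f(j+1)}a_j^2y_j\widetilde H_{j+1}$. Therefore $1/y_{j+1}=e^{-f(j+1)}-a_j^2y_j$, that is,
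\[
z_0=\delta+a_{-1},\qquad z_{j+1}=\delta+\frac{a_jz_j}{a_j+z_j}.
\]
Since $a_j\le1$, we get $0<z_{j+1}\le\delta+z_j/(1+z_j)$. So $z=\limsup_j z_j$ satisfies $z^2/(1+z)\le\delta$, which forces $z<\eta$. Finally,
\[
e^{L_k(f)}\ge e^{\widetilde L_k(f)}=\prod_{j<k}\frac{p(j)}{a_j+z_j},
\]
and the claim follows.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
By Theorem~\ref{thm:main}, we must show that $+$ is regular for $X$ if and only if $(\mathrm S_+)$ or $(\mathrm C_+)$ holds.

Suppose first that $(\mathrm S_+)$ holds. Every subcritical $f$ then has $\overline L(f)\le0$. This is clear if $p$ vanishes somewhere on $\NN_0$, and follows from Lemma~\ref{lem:growth} otherwise. So $+$ is regular. Applying the same bound to $f+s$ for a small $s>0$ gives $\overline L(f)<0$, hence $\Psi_+(f)\le0$ by Lemma~\ref{lem:sign}. Adding constants to $f$ gives $\Psi_+=\Lambda_+$.

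From now on suppose that $(\mathrm S_+)$ fails, so that $p>0$ on $\NN_0$. Let $f\in C(X)$ be subcritical. The $f$-weight of the loop at $j$ with a given sequence of increments is, as a function of $j$, a finite product of translates of $p$, $q$ and $e^f$. It therefore belongs to $C(X)$. By \eqref{loopbound}, the series defining $H_j(f)$ converges uniformly in $j\ge0$. Thus $j\mapsto H_j(f)$, extended by $1$ to the negative integers, belongs to $C(X)$, and so does its logarithm. By \eqref{product},
\begin{equation}\label{birkhoff}
L_k(f)=\sum_{j<k}\log p(j)+\sum_{j<k}\psi(j),\qquad\text{where }\psi=f+\log H_\cdot(f)\in C(X).
\end{equation}
If $(\mathrm C_+)$ holds, then $L_k(f)/k$ converges in $[-\infty,\infty)$ for every such $f$, and $+$ is regular.

Conversely, suppose that $+$ is regular. The functions in Item~2 of Lemma~\ref{lem:growth} belong to $C(X)$. As $(\mathrm S_+)$ fails, one of them has $\overline L>0$. Subtracting a constant, we obtain a subcritical $f\in C(X)$ with $\overline L(f)=0$, and Lemma~\ref{lem:ballistic} applies to it.

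For $i,j\ge0$, let $v_i(j)=E_j^f\big[\one_{\{j-i\}}[w]\big]$ be the mean number of visits of a block at $j$ to the site $j-i$. Set $v_i(j)=0$ for $j<0$. The argument used for $H_j(f)$ shows that $v_i\in C(X)$. A block that visits $j-i$ has length greater than $2i$, so $\|v_i\|$ decays exponentially in $i$ by \eqref{tilt}. Define
\[
\rho(x)=\sum_{i\ge0}v_i(x+i)\quad\text{for }x\ge0,\qquad\rho(x)=1\quad\text{for }x<0 .
\]
Then $\rho\in C(X)$ and $\rho\ge1$. For every bounded $g$,
\[
\Big|m_k^f(g)-\sum_{x=0}^{k-1}\rho(x)g(x)\Big|\le2\|g\|\sum_{i\ge0}i\,\|v_i\|<\infty .
\]
Apply this to $g/\rho$ and to $1/\rho$, where $g\in C(X)$. Lemma~\ref{lem:ballistic} gives
\[
\frac1k\sum_{x=0}^{k-1}g(x)=\frac{m_k^f(g/\rho)+O(1)}{m_k^f(1/\rho)+O(1)}\longrightarrow\frac{\nu_f(g/\rho)}{\nu_f(1/\rho)} .
\]
So every $g\in C(X)$ has a Ces\`aro limit at $+$. Since $L_k(f)/k\to0$, equation \eqref{birkhoff} shows that $\log p$ has one too. This is $(\mathrm C_+)$.
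\end{proof}

\appendix
\section{The hypotheses of Theorem~\ref{thm:two}}\label{app}

In each example we exhibit $f\in C(\Zb)$ for which $\frac1n\log\EE[e^{n\ell_n(f)}]$ does not converge. By Varadhan's lemma, no LDP holds on $\Zb$.

\subsection{An irreducible chain with unbounded steps}

Enumerate $\ZZ$ as $x_0=0,x_1,x_2,\dots$, in such a way that the proportion $d_n$ of negative terms among $x_0,\dots,x_{n-1}$ does not converge. Let
\[
P(x_i,0)=e^{-(i+1)^2},\qquad P(x_i,x_{i+1})=1-e^{-(i+1)^2},
\]
and let $f$ be the indicator of the negative integers. The first-return loops at $0$ have total $f$-weight at most $\sum_{i\ge0}e^{i-(i+1)^2}<1$, so $G_f(0,0)<\infty$. Decomposing at the last visit to $0$ gives $\EE[e^{n\ell_n(f)}]\le G_f(0,0)e^{nd_n}$. With positive probability, $S_i=x_i$ for all $i$. Hence $\frac1n\log\EE[e^{n\ell_n(f)}]=d_n+o(1)$.

\subsection{A reducible chain with steps bounded by two}

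Choose $r_k\in\{\frac14,\frac12\}$ such that $\frac1k\sum_{j<k}\log r_j$ does not converge. Make the negative sites absorbing, and for $k\ge0$ let
\[
P(2k,2k+2)=r_k,\qquad P(2k,2k-1)=1-r_k,\qquad P(2k+1,2k-1)=1 .
\]
A trajectory that turns back at $2k$ spends $2k+1$ units of time in $\NN_0$. For $f=\one_{\NN_0}$, we therefore have
\[
\EE[e^{n\ell_n(f)}]=\sum_{k\ge0}e^{\min\{2k+1,n\}}(1-r_k)\prod_{j<k}r_j=e^{n+O(1)}\prod_{j<n/2}r_j .
\]
The last equality holds because $e^2r_j\ge e^2/4>1$ and $r_j\le\frac12$. So the normalised logarithm does not converge.

\end{document}
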